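\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\IET}{\operatorname{IET}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Flip}{\operatorname{Flip}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\interfo}[2]{\mathopen{[}#1,#2\mathclose{[}}
\newcommand{\Wedgealt}{{}^\circleddash\!\!\bigwedge\nolimits^2_{\ZZ}}
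\newcommand{\Tens}{\bigotimes\nolimits^2_{\ZZ}}

\begin{document}

\title[Abelianization of groups of interval exchanges]{A short computation of the abelianization of some groups of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a nontrivial subgroup of $\RR/\ZZ$, with preimage $\tG$ in $\RR$. Lacourte proved that the group of interval exchanges with discontinuities in $\Gamma$ has abelianization the second skew-symmetric power of $\tG$. We give a short, self-contained proof. In the abelianization, the exchange of two adjacent intervals is biadditive and skew-symmetric in their lengths, and Euclidean division turns this into an inverse of Lacourte's signature.

The same method gives his description of the abelianization when flips are allowed, with the isomorphism given by a finite sum.
\end{abstract}

\maketitle

\section{Introduction}

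Put $X=\interfo{0}{1}$. An \emph{interval exchange} is a permutation of $X$ that is a translation on each interval of some finite partition of $X$ into left-closed, right-open intervals. These permutations form the group $\IET$. Given a subgroup $\Gamma$ of $\RR/\ZZ$, with preimage $\tG$ in $\RR$, the interval exchanges whose discontinuities lie in $\tG$ form a subgroup $\IET(\Gamma)$. If the pieces may also be reversed, and maps agreeing outside a finite set are identified, one obtains a larger group $\IET^{\bowtie}(\Gamma)$.

We write $D(G)$ for the derived subgroup of a group $G$, and $G_{\ab}$ for $G/D(G)$. The \emph{second skew-symmetric power} $\Wedgealt\tG$ is the quotient of $\Tens\tG$ by the relations $a\otimes b+b\otimes a=0$. The class of $a\otimes b$ is written $a\wedge b$. Note that $a\wedge a$ need not vanish.

\medskip

By work of Arnoux--Fathi and Sah \cite{Arnoux,Sah}, the group $\IET_{\ab}$ is isomorphic to $\bigwedge^2_{\QQ}\RR$; see also Vorobets \cite{Vorobets}. Lacourte \cite{Lacourte} extended this to $\IET(\Gamma)$, where $2$-torsion can appear. His main theorem is the following.

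\begin{Thm}[Lacourte]\label{main}
Let $\Gamma$ be a nontrivial subgroup of $\RR/\ZZ$. The signature
\[
\eps_\Gamma\colon\IET(\Gamma)\longrightarrow\Wedgealt\tG
\]
of Definition~\ref{signature} is a surjective homomorphism with kernel $D(\IET(\Gamma))$. Thus $\IET(\Gamma)_{\ab}\simeq\Wedgealt\tG$.
\end{Thm}

He also treated the groups with flips. Consider the $\FF_2$-vector spaces
\begin{align*}
T&=\langle a\otimes a\bmod 2\mid a\in\tG\rangle\ \subset\ \Tens\tG\big/2\Tens\tG,\\
L&=\langle a\wedge a\bmod 2\mid a\in\tG\rangle\ \subset\ \Wedgealt\tG\big/2\,\Wedgealt\tG .
\end{align*}

\begin{Thm}[Lacourte]\label{mainflip}
For every nontrivial subgroup $\Gamma$ of $\RR/\ZZ$, we have $\IET^{\bowtie}(\Gamma)_{\ab}\simeq T\times L$.
\end{Thm}

In \cite{Lacourte} these theorems are stated for dense $\Gamma$, and finite $\Gamma$ is discussed separately. The purpose of this note is to give short proofs, which cover both cases at once and use no outside result on interval exchanges or ordered groups.

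\medskip

The difficult part of Theorem~\ref{main} is to show that every element of the kernel is a product of commutators. In \cite{Lacourte}, one reduces to finitely generated $\Gamma$ and applies Elliott's theorem on totally ordered groups \cite{Elliott} to write such an element as a balanced product of restricted rotations. Following Vorobets, one rewrites it as a product of transpositions of intervals. One then shows that a product of two transpositions has finite order, and uses this to reduce to a single transposition. Theorem~\ref{mainflip} requires in addition a homomorphism defined by a limiting procedure over finer and finer partitions.

There are also homological approaches. For countable dense $\Gamma$, Tanner \cite{Tanner} places $\IET(\Gamma)_{\ab}$ in an exact sequence, using Li's theorems on topological full groups \cite{Li}. Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} describe the homology of $\IET(\Gamma)$ in all degrees, using homological stability and scissors congruence $K$-theory.

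We construct the inverse of the signature directly. Let $\rho(a,b)\in\IET(\Gamma)_{\ab}$ be the class of an exchange of two short adjacent intervals of lengths $a$ and $b$. Moving an interval past two neighbours can be done one neighbour at a time, and an exchange is undone by exchanging again. Hence
\[
\rho(a+a',b)=\rho(a,b)+\rho(a',b),\qquad \rho(b,a)=-\rho(a,b).
\]
These are the defining relations of $\Wedgealt\tG$, except that they are known only for small nonnegative lengths. One Euclidean division removes this restriction (Lemma~\ref{extension}). All the steps listed above are then unnecessary, and the $2$-torsion needs no separate treatment.

\medskip

The closest earlier argument is that of Cornulier and Lacourte \cite{CL}. They reprove Sah's theorem, the case $\Gamma=\RR/\ZZ$, by identifying an abelian group given by an infinite presentation and checking its relators on restricted rotations. The plan of inverting the invariant by checking relations in the abelianization is thus already in their paper. Here the relations are simply those of a tensor product, no separate presentation has to be identified, and $\tG$ need not be divisible.

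The two relations displayed above are the familiar hexagon and symmetry identities of a symmetric monoidal category. They also underlie the computation of cobordism groups of weighted foams by Im and Khovanov \cite{IK}. The signature, and the first coordinate of the homomorphism in Section~\ref{secflip}, are due to Lacourte. We define them by finite sums and reprove what we need.

Theorem~\ref{main} is proved in Sections~\ref{secprelim} and~\ref{secmain}, and Theorem~\ref{mainflip} in Section~\ref{secflip}.

\section{Preliminaries}\label{secprelim}

As $\Gamma$ is nontrivial, we can fix $c\in\tG$ with $0<c\le\frac12$. Set
\[
S=\tG\cap[0,c].
\]
Euclidean division by $c$ shows that $S$ generates $\tG$. The length of an interval $I$ is denoted by $|I|$, and $I<J$ means that $I$ lies to the left of $J$. Products of maps are read from right to left, and abelianizations are written additively.

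\subsection{Partitions and inversions}\label{partitions}

A \emph{$\Gamma$-partition} is a finite partition of $X$ into intervals $\interfo{u}{v}$ with $u,v\in\tG$. It is \emph{associated with} $f\in\IET(\Gamma)$ if $f$ is a translation on each of its intervals. Cutting $X$ at the discontinuities of $f$ gives such a partition $\cP$. By cutting also at the multiples of $c$, we may require all lengths to lie in $S$.

The images of the intervals of $\cP$ tile $X$ and have lengths in $\tG$, so they form a $\Gamma$-partition $f(\cP)$. An \emph{inversion} is an element of the set
\[
\Inv(f,\cP)=\{(I,J)\in\cP\times\cP\mid I<J\text{ and }f(J)<f(I)\}.
\]

Any two $\Gamma$-partitions have a common refinement. Consequently, given $f$ and $g$, there is a partition $\cP$ associated with $g$ such that $g(\cP)$ is associated with $f$. Indeed, take $\cP_f$ and $\cP_g$ associated with $f$ and $g$, and pull back by $g$ a common refinement of $\cP_f$ and $g(\cP_g)$. This $\cP$ is also associated with $fg$.

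\subsection{Restricted rotations}

Let $x,a,b\in\tG$ be nonnegative, with $x+a+b\le1$. The \emph{restricted rotation} $r^x_{a,b}\in\IET(\Gamma)$ adds $b$ on $\interfo{x}{x+a}$, subtracts $a$ on $\interfo{x+a}{x+a+b}$, and fixes all other points. Its \emph{type} is $(a,b)$.

\begin{Lem}\label{identities}
Whenever the terms are defined:
\begin{enumerate}
\item $r^x_{a,b}$ is conjugate to $r^0_{a,b}$ in $\IET(\Gamma)$;
\item $(r^x_{a,b})^{-1}=r^x_{b,a}$;
\item $r^0_{a+a',b}=r^0_{a,b}\,r^a_{a',b}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), conjugate by the rotation $t\mapsto t+x\bmod1$. Assertion (2) follows from the definition. For (3), let $I,I',J$ be consecutive intervals of lengths $a,a',b$, starting at $0$. The right-hand side rearranges them as $II'J\to IJI'\to JII'$, and the left-hand side as $II'J\to JII'$.
\end{proof}

The next lemma is standard; see \cite{Vorobets,CL}.

\begin{Lem}\label{generation}
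The restricted rotations with type in $S\times S$ generate $\IET(\Gamma)$.
\end{Lem}

\begin{proof}
Let $\cP$ be associated with $f$ and have lengths in $S$. We use induction on the number of inversions. If there are none, $f$ is the identity. Otherwise there is an inversion $(I,J)$ with $f(J)$ and $f(I)$ adjacent. The restricted rotation $r$ exchanging these two intervals has type in $S\times S$. The partition $\cP$ is associated with $rf$, which has one inversion fewer than $f$.
\end{proof}

\subsection{Extending additive maps}

Let $M$ be an abelian group. Call a map $u\colon S\to M$ \emph{additive} if $u(a+b)=u(a)+u(b)$ whenever $a$, $b$ and $a+b$ belong to $S$.

\begin{Lem}\label{extension}
\leavevmode
\begin{enumerate}
\item Every additive map $S\to M$ extends to a homomorphism $\tG\to M$.
\item Every map $S\times S\to M$ that is additive in each variable extends to a biadditive map $\tG\times\tG\to M$.
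\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $u$ be additive, so that $u(0)=0$. Write $x\in\tG$ as $x=nc+a$ with $n\in\ZZ$ and $0\le a<c$, and put $\bar u(x)=n\,u(c)+u(a)$. This extends $u$, and $\bar u(x+c)=\bar u(x)+u(c)$. It therefore suffices to check that $\bar u(a+b)=u(a)+u(b)$ for $a,b\in S$ less than $c$. If $a+b<c$, this is the hypothesis. Otherwise $a+b=c+d$ with $0\le d<c$. Then $b=(c-a)+d$, and
\[
u(a)+u(b)=u(a)+u(c-a)+u(d)=u(c)+u(d)=\bar u(a+b).
\]

(2) Let $v$ be the given map. For $b\in S$, extend $v(\cdot,b)$ to $v_b\in\Hom(\tG,M)$ by (1). A homomorphism on $\tG$ is determined by its values on $S$, so $b\mapsto v_b$ is additive. Now apply (1) to this map, with target $\Hom(\tG,M)$.
\end{proof}

\section{\texorpdfstring{The abelianization of $\IET(\Gamma)$}{The abelianization of IET(Gamma)}}\label{secmain}

\subsection{The signature}

\begin{Def}\label{signature}
Let $f\in\IET(\Gamma)$ and let $\cP$ be associated with $f$. The \emph{signature} of $f$ is
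\[
\eps_\Gamma(f)=\sum_{(I,J)\in\Inv(f,\cP)}|I|\wedge|J|\ \in\ \Wedgealt\tG .
\]
\end{Def}

\begin{Prop}\label{hom}
The signature does not depend on $\cP$. It is a homomorphism, and $\eps_\Gamma(r^x_{a,b})=a\wedge b$.
\end{Prop}

\begin{proof}
Cut one interval $I$ of $\cP$ into two pieces. These do not form an inversion with each other. Each of them forms an inversion with another interval exactly when $I$ does, and in the same order. By biadditivity the sum is unchanged. Passing to a common refinement proves independence of $\cP$.

Given $f$ and $g$, choose $\cP$ associated with $g$ such that $g(\cP)$ is associated with $f$. Compute $\eps_\Gamma(g)$ and $\eps_\Gamma(fg)$ with $\cP$, and $\eps_\Gamma(f)$ with $g(\cP)$. Fix $I<J$ in $\cP$ and put $w=|I|\wedge|J|$. The contributions of this pair, or of its image under $g$, to the three sums are as follows.
\[
\begin{array}{cc|ccc}
g\text{ on }I,J & f\text{ on }g(I),g(J) & \eps_\Gamma(g)&\eps_\Gamma(f)&\eps_\Gamma(fg)\\ \hline
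\text{keeps the order}&\text{keeps the order}&0&0&0\\
\text{keeps the order}&\text{reverses it}&0&w&w\\
\text{reverses it}&\text{keeps the order}&w&0&w\\
\text{reverses it}&\text{reverses it}&w&-w&0
\end{array}
\]
The entry $-w$ is $|J|\wedge|I|$. Summing over all pairs gives $\eps_\Gamma(fg)=\eps_\Gamma(f)+\eps_\Gamma(g)$.

Finally, if $a,b>0$, the two intervals exchanged by $r^x_{a,b}$ form its only inversion. If $ab=0$, then $r^x_{a,b}$ is the identity and $a\wedge b=0$.
\end{proof}

\subsection{The inverse of the signature}

\begin{Prop}\label{inverse}
There is a surjective homomorphism $\beta\colon\Wedgealt\tG\to\IET(\Gamma)_{\ab}$ that sends $a\wedge b$ to the class of $r^0_{a,b}$ for all $a,b\in S$.
\end{Prop}

\begin{proof}
For $a,b\in S$ we have $a+b\le1$, so we can let $\rho(a,b)$ be the class of $r^0_{a,b}$. By Lemma~\ref{identities}(1), it is the class of every restricted rotation of type $(a,b)$. Parts (2) and (3) of that lemma show that $\rho(b,a)=-\rho(a,b)$ and that $\rho$ is additive in the first variable. Hence it is also additive in the second.

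By Lemma~\ref{extension}, $\rho$ extends to a biadditive map on $\tG\times\tG$. The biadditive map $(a,b)\mapsto\rho(a,b)+\rho(b,a)$ vanishes on $S\times S$, hence everywhere. So $\rho$ induces a homomorphism $\beta$ on $\Wedgealt\tG$, which is surjective by Lemma~\ref{generation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\bar\eps\colon\IET(\Gamma)_{\ab}\to\Wedgealt\tG$ be induced by the signature. By Proposition~\ref{hom}, we have $\bar\eps\beta(a\wedge b)=a\wedge b$ for $a,b\in S$. These elements generate $\Wedgealt\tG$, so $\bar\eps\beta$ is the identity. Since $\beta$ is surjective, it is bijective, with inverse $\bar\eps$.
\end{proof}

\begin{Rem}
The Sah--Arnoux--Fathi homomorphism takes the value $b\wedge a-a\wedge b=-2\,a\wedge b$ on $r^x_{a,b}$. On $\IET=\IET(\RR/\ZZ)$ it is therefore $-2$ times the signature. As $\Wedgealt\RR=\bigwedge^2_{\QQ}\RR$ is a $\QQ$-vector space, Theorem~\ref{main} contains the classical result.
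\end{Rem}

\section{\texorpdfstring{The abelianization of $\IET^{\bowtie}(\Gamma)$}{The abelianization with flips}}\label{secflip}

An element $f$ of $\IET^{\bowtie}(\Gamma)$ is represented by a permutation of $X$ that is an isometry on the interior of each interval of some $\Gamma$-partition $\cP$. We again call $\cP$ associated with $f$. For $I\in\cP$, we now write $f(I)$ for the left-closed, right-open interval whose interior is the image of the interior of $I$. With this convention, Section~\ref{partitions} applies unchanged. Let $\Flip(f,\cP)$ be the set of intervals of $\cP$ on whose interior $f$ is decreasing.

Put $H=\IET^{\bowtie}(\Gamma)_{\ab}$. Since $S$ generates $\tG$, we can choose a subset $B\subset S$ that maps bijectively onto a basis of the $\FF_2$-vector space $\tG/2\tG$. We shall find a spanning family of $H$, and then a homomorphism that sends it to a basis of $T\times L$.

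\subsection{A spanning family}

For nonnegative $x,a\in\tG$ with $x+a\le1$, the \emph{reflection} $s^x_a$ is given by $t\mapsto2x+a-t$ on $\mathopen]x,x+a\mathclose[$ and by the identity elsewhere. It is conjugate to $s^0_a$ by a rotation, so its class $\sigma(a)\in H$ depends only on $a$. To reverse the union of two adjacent intervals, one can reverse each of them and then exchange them:
\begin{equation}\label{reflection}
s^x_{a+b}=r^x_{a,b}\,s^x_a\,s^{x+a}_b .
\end{equation}
For $a,b\in\tG$, let $\tau(a,b)$ be the image of $\beta(a\wedge b)$ in $H$.

\begin{Lem}\label{span}
We have $2H=0$. The $\FF_2$-vector space $H$ is spanned by the elements $\sigma(e)$ with $e\in B$ and $\tau(e,e')$ with $e\le e'$ in $B$.
\end{Lem}

\begin{proof}
Let $f\in\IET^{\bowtie}(\Gamma)$, and let $\cP$ be associated with $f$ and have lengths in $S$. Precomposing $f$ with the reflections of the intervals in $\Flip(f,\cP)$ gives an element of $\IET(\Gamma)$. So $H$ is generated by the image $H^+$ of $\IET(\Gamma)$ together with $\sigma(S)$. By Lemma~\ref{generation} and \eqref{reflection}, it is in fact generated by classes of reflections, whence $2H=0$.

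By Proposition~\ref{inverse}, the values of $\tau$ generate $H^+$. Since $2H=0$, the biadditive map $\tau$ is symmetric and depends only on its arguments modulo $2\tG$. Hence the $\tau(e,e')$ with $e\le e'$ span $H^+$.

By \eqref{reflection}, the map $S\to H/H^+$ induced by $\sigma$ is additive. By Lemma~\ref{extension}, it extends to a homomorphism $\tG\to H/H^+$, which is surjective and vanishes on $2\tG$. Hence the $\sigma(e)$ with $e\in B$ span $H/H^+$.
\end{proof}

\subsection{A quadratic map}

Expanding twice in the basis of $\tG/2\tG$, we can write every $a\in\tG$ as
\[
a=\sum_{e\in B}a_e\,e+4z,\qquad z\in\tG,
\]
with integers $a_e$ that are almost all zero. These integers are unique modulo $4$. Indeed, if $\sum a_ee\in4\tG$, then all $a_e$ are even. As $\tG$ is torsion-free, we get $\sum(a_e/2)e\in2\tG$, so all $a_e/2$ are even. Thus $a\mapsto a_e\bmod4$ is a homomorphism.

From now on, tensors and wedges are taken modulo $2$. The $e\otimes e'$ with $e,e'\in B$ form a basis of $\Tens\tG/2\Tens\tG$. Therefore the $e\wedge e'$ with $e\le e'$ form a basis of $\Wedgealt\tG/2\,\Wedgealt\tG$. We have
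\[
a\otimes a=\sum_e a_e\,e\otimes e+\sum_{e<e'}a_ea_{e'}(e\otimes e'+e'\otimes e),
\qquad a\wedge a=\sum_e a_e\,e\wedge e .
\]
Moreover $T$ contains $a\otimes b+b\otimes a=(a+b)\otimes(a+b)-a\otimes a-b\otimes b$ for all $a,b\in\tG$. It follows that the elements
\begin{equation}\label{basis}
(e\otimes e,0),\qquad(0,e\wedge e),\qquad(e\otimes e'+e'\otimes e,0)\qquad(e,e'\in B,\ e<e')
\end{equation}
form a basis of $T\times L$.

Define $q\colon\tG\to T\times L$ and $p\colon\tG\times\tG\to T\times L$ by
\[
q(a)=\Big(a\otimes a,\ \sum_e\binom{a_e}{2}\,e\wedge e\Big),\qquad
p(a,b)=\Big(a\otimes b+b\otimes a,\ \sum_e a_eb_e\,e\wedge e\Big).
\]
The map $q$ is well defined because the parity of $\binom n2$ depends only on $n$ modulo $4$. The map $p$ is biadditive and symmetric. The identity $\binom{m+n}2=\binom m2+\binom n2+mn$ gives
\begin{equation}\label{quadratic}
q(a+b)=q(a)+q(b)+p(a,b).
\end{equation}

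\subsection{The signature with flips}

\begin{Prop}\label{homflip}
The formula
\[
\eta(f)=\sum_{(I,J)\in\Inv(f,\cP)}p(|I|,|J|)+\sum_{I\in\Flip(f,\cP)}q(|I|)
\]
does not depend on the partition $\cP$ associated with $f$. It defines a homomorphism $\eta\colon\IET^{\bowtie}(\Gamma)\to T\times L$.
\end{Prop}

\begin{proof}
Cut an interval $I$ of $\cP$ into two pieces $I'<I''$. As in Proposition~\ref{hom}, the total contribution of the pairs involving another interval is unchanged. If $I$ is not flipped, nothing else changes. If $I$ is flipped, then so are $I'$ and $I''$, and $(I',I'')$ is a new inversion. The term $q(|I|)$ is then replaced by $q(|I'|)+q(|I''|)+p(|I'|,|I''|)$, which is equal to it by \eqref{quadratic}. This proves independence of $\cP$.

Given $f$ and $g$, choose partitions as in Proposition~\ref{hom}. Since $p(b,a)=p(a,b)=-p(a,b)$, the table in that proof shows that the first sum for $fg$ is the total of the first sums for $f$ and $g$. The same holds for the second sum, because $2q=0$ and $fg$ flips $I$ if and only if exactly one of the following holds: $g$ flips $I$, or $f$ flips $g(I)$.
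\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainflip}]
Let $\bar\eta\colon H\to T\times L$ be induced by $\eta$. Recall that $B\subset S$. For $e,e'\in B$ with $e<e'$, we have
\begin{align*}
\bar\eta(\sigma(e))&=q(e)=(e\otimes e,0),\\
\bar\eta(\tau(e,e))&=p(e,e)=(0,e\wedge e),\\
\bar\eta(\tau(e,e'))&=p(e,e')=(e\otimes e'+e'\otimes e,0).
\end{align*}
So $\bar\eta$ sends the spanning family of Lemma~\ref{span}, term by term, to the basis \eqref{basis}. Hence that family is a basis of $H$, and $\bar\eta$ is an isomorphism.
\end{proof}

This basis also gives the comparison between the two abelianizations obtained in \cite{Lacourte}.

\begin{Coro}
The natural map $\IET(\Gamma)_{\ab}/2\IET(\Gamma)_{\ab}\to\IET^{\bowtie}(\Gamma)_{\ab}$ is injective, and its cokernel is isomorphic to $\tG/2\tG$. If $\tG\simeq\ZZ^d$, then $\IET^{\bowtie}(\Gamma)_{\ab}$ has dimension $d(d+3)/2$ over $\FF_2$.
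\end{Coro}

\begin{proof}
By Theorem~\ref{main}, the source has a basis consisting of the classes of $\beta(e\wedge e')$ with $e\le e'$ in $B$. These are sent to the basis elements $\tau(e,e')$ of $H$. The remaining basis elements $\sigma(e)$ are indexed by $B$. If $\tG\simeq\ZZ^d$, then $B$ has $d$ elements, and the dimension of $H$ is $d(d+1)/2+d$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Arnoux}
P.~Arnoux.
\newblock \'Echanges d'intervalles et flots sur les surfaces.
\newblock In \emph{Th\'eorie ergodique}, Monogr. Enseign. Math. 29, pages 5--38, 1981.

\bibitem{CL}
Y.~Cornulier and O.~Lacourte.
\newblock On groups of rectangle exchange transformations.
\newblock arXiv:2209.02300.

\bibitem{Elliott}
G.~A. Elliott.
\newblock On totally ordered groups, and $K_0$.
\newblock In \emph{Ring Theory (Waterloo, 1978)}, Lecture Notes in Math. 734, pages 1--49. Springer, 1979.

\bibitem{IK}
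M.~S. Im and M.~Khovanov.
\newblock Foam cobordism and the Sah--Arnoux--Fathi invariant.
\newblock arXiv:2403.06030.

\bibitem{KLMMS}
A.~Kupers, E.~Lemann, C.~Malkiewich, J.~Miller and R.~J. Sroka.
\newblock Scissors automorphism groups and their homology.
\newblock arXiv:2408.08081. Interval exchange groups are treated in \S6.5.1 of the version with this title; the revised version defers them to sequels.

\bibitem{Lacourte}
O.~Lacourte.
\newblock Abelianization of some groups of interval exchanges.
\newblock \emph{Ann. Inst. Fourier}, 72(1):59--108, 2022. arXiv:2009.07595.

\bibitem{Li}
X.~Li.
\newblock Ample groupoids, topological full groups, algebraic $K$-theory spectra and infinite loop spaces.
\newblock arXiv:2209.08087.

\bibitem{Sah}
C.-H. Sah.
\newblock Scissors congruences of the interval.
\newblock Preprint, 1981.

\bibitem{Tanner}
O.~Tanner.
\newblock Rigidity, generators and homology of interval exchange groups.
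\newblock arXiv:2304.13691.

\bibitem{Vorobets}
Y.~Vorobets.
\newblock Notes on the commutator group of the group of interval exchange transformations.
\newblock arXiv:1109.1352.

\end{thebibliography}

\end{document}
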